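# A Short Proof of the Afriat Theorem for the Weak Axiom of Revealed Preference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguiar, Hjertstrand, Serrano and Evren characterize the weak generalized axiom of revealed preference (WGARP) in five ways. The strongest is rationalization by a skew-symmetric and coherent coalitional multi-utility function with concave selves. Their proof rests on Afriat's theorem, the minimax theorem and Berge's maximum theorem. This paper proves the full equivalence without any of these. An explicit formula supplies a utility function for each pair of observations. Coalitions of these functions are then added for as long as coherence permits, and skew-symmetry follows. The resulting coalition structure is finite.

## 1. Introduction

Afriat's (1967) theorem identifies the empirical content of utility maximization on finitely many budgets. The choices must be free of strict revealed-preference cycles, a condition that Varian (1982) named the generalized axiom of revealed preference (GARP). The weak generalized axiom (WGARP), which descends from Samuelson (1938) and Kihlstrom, Mas-Colell and Sonnenschein (1976), forbids only cycles of length two.

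Aguiar, Hjertstrand, Serrano and Evren (2025), henceforth AHSE, found the matching theorem for WGARP. Their consumer has several selves, and prefers one bundle to another when some admissible coalition of selves is unanimously in favor. This is the coalitional multi-utility (CMU) model of Nishimura and Ok (2016). AHSE show that WGARP holds exactly when the data can be explained by such a consumer in whom any two coalitions overlap. Moreover, the selves can be taken concave and the preference function skew-symmetric, as in Shafer's (1974) theory of the nontransitive consumer.

Skew-symmetry is the costly part of their proof. AHSE apply Afriat's theorem to each pair of observations and mix the resulting utilities into a continuum of coalitions. They prove that this family is compact in the Hausdorff metric, obtain continuity from two applications of Berge's theorem, and obtain skew-symmetry from the minimax theorem. They also give a simple finite construction, but it gives up skew-symmetry. I know of no other route to the full equivalence.

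The purpose of this paper is to give an elementary proof of the whole theorem. It rests on two observations.

First, *mixing is unnecessary*. Take finitely many selves and pairwise overlapping coalitions, and add coalitions until no further one overlaps all the others. The associated CMU function is then skew-symmetric. Since everything is finite, compactness and continuity are immediate.

Second, *Afriat's theorem is unnecessary*. After a rescaling of prices, WGARP says that two signs have a nonpositive sum. This solves the Afriat-type inequalities by inspection. The utility for a pair of observations is then the minimum of two affine functions that vanish at the midpoint of the two chosen bundles.

Several ingredients are borrowed. The use of one self per pair of observations goes back to Aguiar, Hjertstrand and Serrano (2019). The starting coalitions are those of AHSE's finite construction, and the easy implications follow their reasoning. Taking a minimum of affine functions is Afriat's device. Maximal families of overlapping coalitions are the proper and strong simple games of voting theory (see Taylor and Zwicker, 1999). The identity behind Lemma 2 is a special case of the bottleneck duality of Edmonds and Fulkerson (1970), and I prove it directly. In a purely algebraic setting, Freer and Martinelli (2021) also show that completeness adds nothing to a weak axiom, but they do not seek a continuous functional representation. What is new here is the use of a maximal coalition structure, together with the explicit selves, to prove AHSE's theorem.

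Section 2 fixes the definitions. Section 3 states the theorem and describes the construction. Section 4 gives a closed form and explains why majority voting would not suffice. Section 5 concludes. The complete proof, which invokes no result from the literature, is in the Appendix.

## 2. Preliminaries

The setting is that of AHSE. The consumption set is $X=\mathbb R^L_+$, with $L\ge 2$. A dataset $O^T=\{(p^t,x^t)\}_{t\in\mathbb T}$, where $\mathbb T=\{1,\dots,T\}$, lists price vectors $p^t\in\mathbb R^L_{++}$ and nonzero bundles $x^t\in X$. The budget set at observation $t$ is
$$B^t=\{y\in X: p^ty\le p^tx^t\}.$$
Juxtaposition of vectors denotes the inner product, and $x>z$ means $x\ge z$ and $x\ne z$.

### 2.1. Revealed Preference

**Axiom 1 (WGARP).** There are no $s,t\in\mathbb T$ with $p^s(x^s-x^t)>0$ and $p^t(x^t-x^s)\ge 0$.

### 2.2. Preference Functions

A *preference function* is a map $r:X\times X\to\mathbb R$. The inequality $r(x,y)\geq 0$ is read as "$x$ is at least as good as $y$."

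**Definition 1.** A preference function $r$

- is *strictly increasing* if $r(x,y)>r(z,y)$ whenever $x>z$;
- is *asymmetric* if $r(x,y)\ge0$ implies $r(y,x)\le0$, and $r(x,y)>0$ implies $r(y,x)<0$;
- is *skew-symmetric* if $r(x,y)=-r(y,x)$ for all $x,y$;
- *rationalizes* $O^T$ if $r(x^t,y)\ge0$ for all $t\in\mathbb T$ and $y\in B^t$.

### 2.3. Coalitional Multi-Utility Functions

Let $C(X)$ be the space of continuous real functions on $X$. It is metrized by $\sum_{n\ge1}2^{-n}d_n/(1+d_n)$, where $d_n$ is the uniform distance on $\{x\in X:\|x\|\le n\}$. A *coalition* is a nonempty subset of $C(X)$, and its members are called *selves*. A *coalition structure* $\Omega$ is a nonempty family of coalitions. It is *compact* if its coalitions are compact and $\Omega$ itself is compact in the Hausdorff metric.

**Definition 2.** The *CMU function* of a compact coalition structure $\Omega$ is
$$r^\Omega(x,y)=\max_{U\in\Omega}\ \min_{u\in U}\ \big(u(x)-u(y)\big).$$
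Both $\Omega$ and $r^\Omega$ are called *coherent* if every two coalitions in $\Omega$ intersect.

The extrema are attained. Indeed, $u\mapsto u(x)-u(y)$ is uniformly continuous, so its minimum over a compact set $U$ exists and is continuous in $U$.

The construction below uses only finitely many selves. In that case $\Omega$ is trivially compact, and $r^\Omega$ is continuous because it is a finite maximum of finite minima of continuous functions.

**Lemma 1.** *Let $\Omega$ be a compact coalition structure.*

*(i) If $\Omega$ is coherent, then $r^\Omega(x,y)+r^\Omega(y,x)\le0$ for all $x,y\in X$. In particular, $r^\Omega$ is asymmetric.*

*(ii) If all selves are strictly increasing, then so is $r^\Omega$.*

## 3. Characterizations of WGARP

### 3.1. Maximal Coherent Structures

Coherence gives half of skew-symmetry. The other half holds once no coalition can be added.

**Lemma 2.** *Let $N\subset C(X)$ be finite. Suppose that $\Omega$ is maximal, under inclusion, among the coherent coalition structures whose coalitions are subsets of $N$. Then $r^\Omega$ is skew-symmetric.*

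The reason is that the selves who gain at most $r^\Omega(x,y)$ in moving from $y$ to $x$ have a member in every coalition. By maximality, they form a coalition themselves.

### 3.2. Main Result

**Theorem 1** (AHSE, Theorem 1). *For a finite dataset $O^T$, the following are equivalent.*

*(i) Some asymmetric, strictly increasing and continuous preference function rationalizes $O^T$.*

*(ii) Some coherent, strictly increasing and continuous CMU function rationalizes $O^T$.*

*(iii) Some skew-symmetric, coherent and continuous CMU function, all of whose selves are strictly increasing and concave, rationalizes $O^T$.*

*(iv) $O^T$ satisfies WGARP.*

*(v) There are numbers $R^{s,t}=-R^{t,s}$ and $\lambda_{st}>0$ such that, for all $s,t\in\mathbb T$,*
$$R^{s,t}\ge\lambda_{st}\,p^s(x^s-x^t).$$

*(vi) There are numbers $V^{s,t}=-V^{t,s}$ such that, for all $s,t\in\mathbb T$, $V^{s,t}\ge0$ if $p^s(x^s-x^t)\ge0$, and $V^{s,t}>0$ if $p^s(x^s-x^t)>0$.*

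In statement (v), $\lambda_{st}$ abbreviates AHSE's $\lambda^s_{s,t}=\lambda^s_{t,s}$. It need not equal $\lambda_{ts}$.

The proof is a single cycle of implications, and the substantive part runs from (iv) through (v) to (iii). Under WGARP, one may take $\lambda_{st}=1/|p^s(x^s-x^t)|$, or $\lambda_{st}=1$ when the denominator vanishes. The self attached to observations $s$ and $t$ is
$$u_{st}(x)=\min\big\{\lambda_{st}\,p^s(x-m_{st}),\ \lambda_{ts}\,p^t(x-m_{st})\big\},\qquad m_{st}=\tfrac12(x^s+x^t).\tag{1}$$
This self finds $x^s$ optimal in $B^s$ and $x^t$ optimal in $B^t$. Hence the coalition $U_s=\{u_{st}:t\in\mathbb T\}$ unanimously supports the choice at observation $s$. These coalitions overlap, and Lemma 2 applies to any maximal extension of them.

The argument gives slightly more than the theorem states. In (iii), at most $T(T+1)/2$ selves are needed, each the minimum of two affine functions. Thus finiteness and skew-symmetry can be had together.

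**Example 1.** The following data of Keiding and Tvede (2013), also used by AHSE, satisfy WGARP but not GARP:
$$p^1=(4,1,5),\quad p^2=(5,4,1),\quad p^3=(1,5,4),$$
$$x^1=(4,1,1),\quad x^2=(1,4,1),\quad x^3=(1,1,4).$$
Formula (1) gives
$$u_{12}(x)=\min\{(p^1x-17.5)/9,\ (p^2x-23.5)/3\},$$
with values $\frac12,-\frac12,-\frac72$ at $x^1,x^2,x^3$. The selves $u_{23}$ and $u_{31}$ are obtained by shifting indices cyclically. Drop the selves $u_{ss}$, which are needed only when $T=1$. Then $U_1,U_2,U_3$ are the three two-member coalitions, and only the grand coalition can be added. So $r^\Omega$ is the median of three utility differences, and
$$r^\Omega(x^1,x^2)=r^\Omega(x^2,x^3)=r^\Omega(x^3,x^1)=1.$$
The revealed-preference cycle is explained as a Condorcet cycle.

## 4. Discussion: The Choice of Coalitions

Nothing in this section is needed for Theorem 1.

### 4.1. A Closed Form

A maximal structure has exponentially many coalitions, but there is no need to list them. Let $N=\{u_{st}:s,t\in\mathbb T\}$ and
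$$a(x,y)=\max_s\min_t\big(u_{st}(x)-u_{st}(y)\big).$$
Appoint any self $u_0\in N$ to break ties. Let $\Omega$ consist of the sets $U_s$ and of all subsets of $N$ that contain $u_0$ and meet every $U_s$. This structure is coherent. It is an instance of the lexicographic composition of simple games studied by O'Neill and Peleg (2006).

Among the added coalitions, the best for $x$ against $y$ consists of $u_0$ and the member of each $U_s$ most favorable to $x$. Its value is $\min\{u_0(x)-u_0(y),\,-a(y,x)\}$. Since $a(x,y)\le-a(y,x)$ by Lemma 1(i),
$$r^\Omega(x,y)=\operatorname{median}\big\{a(x,y),\ u_0(x)-u_0(y),\ -a(y,x)\big\}.$$
Exchanging $x$ and $y$ negates this triple, so $r^\Omega$ is skew-symmetric. It therefore satisfies statement (iii), and it can be evaluated in $O(LT^2)$ operations.

### 4.2. Majority Voting Is Not Enough

AHSE observe that majority rules are coherent. Example 1 might suggest that they always suffice. The next example, an adaptation of a tournament argument of Erdős and Moser (1964), shows that they do not.

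**Example 2.** Index seven goods and seven observations modulo 7, and let $D_s=\{s+1,s+2,s+4\}$. For $s\ne t$, exactly one of $t\in D_s$ and $s\in D_t$ holds. Let $x^s$ be the $s$-th unit vector. At observation $s$, good $s$ costs 3, each good in $D_s$ costs 1, and every other good costs 4. For $t\neq s$, we have $x^t\in B^s$ exactly when $t\in D_s$, so WGARP holds. Also, $y^s=\sum_{t\in D_s}x^t$ lies in $B^s$.

For a strictly increasing self $u$, let $S=\{s:u(x^s)\ge u(y^s)\}$. If $s\in S$ and $t\in D_s$, then $u(x^s)>u(x^t)$. Suppose $|S|\ge4$, and let $s$ maximize $u(x^s)$ over $S$. No $t\in S$ has $s\in D_t$, so $S=\{s\}\cup D_s$. This gives the contradiction
$$u(x^{s+1})>u(x^{s+2})>u(x^{s+4})>u(x^{s+1}).$$
Hence $|S|\le3$ for every such self. By averaging, however finitely many strictly increasing selves are weighted, there is an $s$ at which at most $3/7$ of the weight finds $x^s$ at least as good as $y^s$. No weighted majority of such selves rationalizes these data.

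## 5. Concluding Remarks

The Afriat theorem for WGARP reduces to a comparison of two signs and a maximality argument on a finite set. Lemma 2 makes no use of the structure of $X$ or of the shape of the selves. It can therefore also replace the minimax step in AHSE's extensions to single-valued demand and to abstract choice spaces, although the pairwise utilities there must still come from the results that AHSE cite.

## Appendix: Omitted Proofs

### Proof of Lemma 1

Write $r=r^\Omega$.

**(i)** Let $U$ and $U'$ attain the maxima defining $r(x,y)$ and $r(y,x)$, and pick $u\in U\cap U'$. Then $r(x,y)\le u(x)-u(y)$ and $r(y,x)\le u(y)-u(x)$. Add these inequalities.

**(ii)** Let $x>z$. Let $U$ attain the maximum defining $r(z,y)$, and let $u$ minimize $u(x)-u(y)$ over $U$. Then
$$r(x,y)\ge u(x)-u(y)>u(z)-u(y)\ge r(z,y).\qquad\blacksquare$$

### Proof of Lemma 2

Write $r=r^\Omega$, fix $x,y\in X$, and let
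$$K=\{u\in N: u(x)-u(y)\le r(x,y)\}.$$
Each $U\in\Omega$ meets $K$, because the minimum of $u(x)-u(y)$ over $U$ is at most $r(x,y)$. So $K$ is nonempty and $\Omega\cup\{K\}$ is coherent. By maximality, $K\in\Omega$. Hence
$$r(y,x)\ge\min_{u\in K}\big(u(y)-u(x)\big)\ge-r(x,y).$$
Lemma 1(i) gives the reverse inequality. $\blacksquare$

### Proof of Theorem 1

**(iv) ⟹ (v).** Let $\sigma_{st}\in\{-1,0,1\}$ be the sign of $p^s(x^s-x^t)$, and choose $\lambda_{st}>0$ with $\lambda_{st}\,p^s(x^s-x^t)=\sigma_{st}$. WGARP says that if one of $\sigma_{st},\sigma_{ts}$ equals $1$, the other equals $-1$. Thus $\sigma_{st}+\sigma_{ts}\le0$. The numbers $R^{s,t}=\frac12(\sigma_{st}-\sigma_{ts})$ therefore satisfy $R^{s,t}=-R^{t,s}$ and $R^{s,t}\ge\sigma_{st}$, as required.

**(v) ⟹ (iii).** Define $u_{st}=u_{ts}$ by (1). As a minimum of two strictly increasing affine functions, it is continuous, strictly increasing and concave. By (v),
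$$\lambda_{st}\,p^s(x^s-x^t)\le R^{s,t}=-R^{t,s}\le\lambda_{ts}\,p^t(x^s-x^t).$$
Since $x^s-m_{st}=\frac12(x^s-x^t)$, this says that at $x=x^s$ the minimum in (1) is attained by the first term. Hence, for every $y\in B^s$,
$$u_{st}(y)\le\lambda_{st}\,p^s(y-m_{st})\le\lambda_{st}\,p^s(x^s-m_{st})=u_{st}(x^s).\tag{2}$$

Let $N=\{u_{st}:s,t\in\mathbb T\}$ and $U_s=\{u_{st}:t\in\mathbb T\}$. The family $\{U_s\}_{s\in\mathbb T}$ is coherent, because $u_{st}\in U_s\cap U_t$. As $N$ is finite, this family extends to a maximal coherent family $\Omega$ of subsets of $N$. Then $r^\Omega$ is a continuous and coherent CMU function, and it is skew-symmetric by Lemma 2. Finally, $U_s\in\Omega$ and (2) give $r^\Omega(x^s,y)\ge0$ for all $y\in B^s$.

**(iii) ⟹ (ii) ⟹ (i).** Apply Lemma 1(ii), and then Lemma 1(i).

**(i) ⟹ (vi).** Put $V^{s,t}=r(x^s,x^t)-r(x^t,x^s)$, so that $V^{s,t}=-V^{t,s}$. Rationalization and asymmetry give
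$$r(x^s,z)\ge0\ge r(z,x^s)\quad\text{for all }z\in B^s.\tag{3}$$
If $p^s(x^s-x^t)\ge0$, taking $z=x^t$ shows that $V^{s,t}\ge0$. If $p^s(x^s-x^t)>0$, some $z\in B^s$ satisfies $z>x^t$. Then $r(x^t,x^s)<r(z,x^s)\le0$, so $V^{s,t}>0$.

**(vi) ⟹ (iv).** A violation of WGARP at $s,t$ would give $V^{s,t}>0$ and $V^{t,s}\ge0$, contradicting $V^{s,t}=-V^{t,s}$. $\blacksquare$

*Remark.* AHSE note that strict monotonicity in (i) can be weakened to local nonsatiation: whenever $r(x,y)\ge0$ and $r(y,x)\ge0$, there are bundles $z$ arbitrarily close to $x$ with $r(z,y)>0$. The proof covers this variant. If $p^s(x^s-x^t)>0$ and $r(x^t,x^s)=0$, local nonsatiation yields $z\in B^s$ with $r(z,x^s)>0$, contrary to (3). So again $V^{s,t}>0$.

## References

Afriat, S. N. (1967): "The Construction of Utility Functions from Expenditure Data," *International Economic Review*, 8, 67–77.

Aguiar, V. H., P. Hjertstrand, and R. Serrano (2019): "The Theory of Weak Revealed Preference," working paper, Brown University.

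Aguiar, V. H., P. Hjertstrand, R. Serrano, and O. Evren (2025): "A Rationalization of the Weak Axiom of Revealed Preference," arXiv:1906.00296, version dated November 2025.

Edmonds, J., and D. R. Fulkerson (1970): "Bottleneck Extrema," *Journal of Combinatorial Theory*, 8, 299–306.

Erdős, P., and L. Moser (1964): "On the Representation of Directed Graphs as Unions of Orderings," *Magyar Tud. Akad. Mat. Kutató Int. Közl.*, 9, 125–132.

Freer, M., and C. Martinelli (2021): "An Algebraic Approach to Revealed Preference," arXiv:2105.15175.

Keiding, H., and M. Tvede (2013): "Revealed Smooth Nontransitive Preferences," *Economic Theory*, 54, 463–484.

Kihlstrom, R., A. Mas-Colell, and H. Sonnenschein (1976): "The Demand Theory of the Weak Axiom of Revealed Preference," *Econometrica*, 44, 971–978.

Nishimura, H., and E. A. Ok (2016): "Utility Representation of an Incomplete and Nontransitive Preference Relation," *Journal of Economic Theory*, 166, 164–185.

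O'Neill, B., and B. Peleg (2006): "Lexicographic Composition of Simple Games," Cowles Foundation Discussion Paper 1559.

Samuelson, P. A. (1938): "A Note on the Pure Theory of Consumer's Behaviour," *Economica*, 5, 61–71.

Shafer, W. J. (1974): "The Nontransitive Consumer," *Econometrica*, 42, 913–919.

Taylor, A. D., and W. S. Zwicker (1999): *Simple Games: Desirability Relations, Trading, Pseudoweightings*, Princeton University Press.

Varian, H. R. (1982): "The Nonparametric Approach to Demand Analysis," *Econometrica*, 50, 945–973.
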